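# An extension theorem for Voronoi's conjecture on parallelohedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voronoi conjectured that every convex polytope tiling space by translations is an affine image of the Voronoi cell of a lattice. We prove an induction step valid in every dimension: a parallelohedron with a free direction satisfies the conjecture if its projection along that direction does. We then replace the direction by a Minkowski summand of higher dimension. This proves the conjecture for new classes in all dimensions, including all six-dimensional parallelohedra with a free direction. It also reduces the six-dimensional conjecture to rigid parallelohedra.

## 1. Introduction

A *parallelohedron* is a convex polytope that tiles its affine hull by translations. We always centre it at the origin. Call it *Voronoi* if it is the Voronoi cell of a lattice for some inner product. Voronoi's conjecture [Vo] says that every parallelohedron is Voronoi.

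### Previous results

The conjecture is known in dimension at most four (Delaunay [De]) and in dimension five (Garber [Ga]). In arbitrary dimension it is known for:

- primitive parallelohedra [Vo], and those without 4-belts (Zhitomirskii [Zh]);
- 3-irreducible parallelohedra, those for which no dual 3-cell is a prism or a parallelepiped (Ordine [Or]);
- parallelohedra with simply connected δ-surface (Garber, Gavrilyuk and Magazinov [GGM]);
- zonotopes (Erdahl [Er]) and, more generally, parallelohedra $P+I$ where $I$ is a segment and $P$ is already known to be Voronoi (Magazinov [Ma]).

Ordine proposed to attack the locally reducible tilings by an induction on dimension. The main tool for lowering the dimension is a free direction. A segment $I$ is *free* for $P$ if $P+I$ is a parallelohedron of the same dimension. The projection $P/I$ along $I$ is then a parallelohedron [Ve2].

The difficulty is to pass from $P/I$ back to $P$. Grishukhin and Danilov [GD] treated lifts in general position. Garber [Ga] showed that if $P/I$ is Voronoi, then $P+I$ is *combinatorially* equivalent to a Voronoi cell. Affine equivalence followed in dimension five, from the computer verification in [DGM].

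### New results

**Theorem A.** *Let $P$ be a parallelohedron of any dimension with a free segment $I$. If $P/I$ is Voronoi, then $P$ and $P+I$ are Voronoi.*

Call a polytope $K=-K$ a *summand* of $P$ if $P+K$ is a parallelohedron with the same normal fan as $P$. These are, up to scale, the Minkowski summands of $P$ compatible with its tiling. Write $P/K$ for the projection of $P$ along the span of $K$. Both $K$ and $P/K$ are parallelohedra, and both are Voronoi if $P$ is (Lemma 2). Call $P$ *rigid* if its only summands are its nonnegative multiples. For rigid Voronoi cells see [DV].

Each 6-belt gives a *triangle* of facet vectors $a+b+c=0$. Call a parallelohedron *tight* if the bivectors $a\wedge b$ of its triangles span the second exterior power of its span. A segment is tight.

**Theorem B.** *Let $K$ be a summand of a parallelohedron $P$ of any dimension. Suppose that $K$ and $P/K$ are Voronoi, and that $\dim K\le6$ or, more generally, that $K$ is a direct sum of tight parallelohedra. Then $P$ is Voronoi.*

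**Corollary C.** *A parallelohedron of any dimension is Voronoi in each of the following cases.*

1. *Its summands of dimension at most five together span a subspace of codimension at most five.*
2. *It has a 3-irreducible summand of dimension at least three and codimension at most five.*

Part 1 extends Erdahl's theorem. Part 2 uses and extends Ordine's.

**Corollary D.** *A six-dimensional parallelohedron is Voronoi if it has a free direction, or a nonzero summand of lower dimension, or a dual cell that is an affine 4-cube. Voronoi's conjecture holds in dimension six if and only if it holds for rigid six-dimensional parallelohedra.*

We do not settle the rigid case, so the conjecture remains open in dimension six. We also do not know whether every irreducible Voronoi cell of dimension at least seven is tight. If so, the reduction to rigid parallelohedra holds in all dimensions (Section 7).

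The main new idea is in Proposition 4. We deform the interface between two layers of the tiling until it flattens along a wall. The deformed tiling need not be face-to-face, but its tile is still a parallelohedron. Comparing the two tilings by this tile produces a period of the interface, and an irreducible lattice admits no extra periods.

## 2. Preliminaries

We work in a Euclidean space $V$, whose inner product may be changed when convenient. For a polytope $K$, let $K^n$ be the face on which $\langle n,\cdot\rangle$ is maximal. We use *cancellation*: if $X$ and $X+Y$ are centrally symmetric polytopes, then so is the polytope $Y$.

**(F1)** (Minkowski, Venkov [Ve1], McMullen [Mc].) A convex polytope $P$ tiles by translations, face-to-face or not, if and only if $P$ and its facets are centrally symmetric and every belt has 4 or 6 facets. A belt is the set of facets parallel to a given ridge.

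Write $F_t$ for the facet with centre $t/2$ and $n_t$ for an outer normal to it. The *facet vectors* $t$ generate a lattice $\Lambda(P)$, by which $P$ tiles face-to-face. A nonempty intersection $(P+\lambda)\cap(P+\mu)$ is a face with centre $(\lambda+\mu)/2$. The centres of the tiles around a ridge form a triangle or a parallelogram, according as its belt has 6 or 4 facets.

**(F2)** An odd function from the facet vectors to an abelian group that sums to zero on every triangle extends to a homomorphism on $\Lambda(P)$.

Indeed, sum the function along chains of adjacent tiles. The sum around each ridge is zero, and $V$ is simply connected.

**(F3)** $P$ is Voronoi if and only if there is a linear map $N$ such that $Nt$ is an outer normal to $F_t$ for every $t$. In that case $N$ can be chosen symmetric and positive definite.

If $P$ is Voronoi, take for $N$ the operator of the corresponding inner product. Conversely, the numbers $|Nt|$ form a canonical scaling, and Voronoi's criterion applies [Vo, DG], [Or, §3].

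**(F4)** (Venkov [Ve2]; see [Ma, §2].) Suppose that $P$ has *positive width* along a subspace $U$, meaning that every nonempty set $P\cap(x+U)$ has dimension $\dim U$. Then the projection of $P$ along $U$ is a parallelohedron. Its facets are the images of the facets of $P$ parallel to $U$. The facet vectors of these facets span a complement of $U$.

A Euclidean lattice is *irreducible* if it is not an orthogonal sum of two nonzero lattices. Equivalently, its Voronoi cell is not a nontrivial direct sum.

**(F5)** (Magazinov [Ma, Theorem 1.9].) The facet vectors of the Voronoi cell of an irreducible lattice do not lie in a union of two linear hyperplanes.

**Lemma 1.** *Let $N$ be symmetric and let $a+b+c=0$ be a triangle of $P$. If $Na$ and $Nb$ are outer normals to $F_a$ and $F_b$, then $Nc$ is an outer normal to $F_c$.*

*Proof.* Scale the outer normals so that $n_a+n_b+n_c=0$. A point $x$ common to the tiles centred at $0$, $a$ and $a+b$ satisfies
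$$\langle n_a,x-\tfrac a2\rangle=\langle n_b,x-a-\tfrac b2\rangle=\langle n_c,x-\tfrac{a+b}2\rangle=0 .$$
Adding gives $\langle n_a,b\rangle=\langle n_b,a\rangle$. This number is negative, because $(a+b)/2$ is the centre of a facet other than $F_a$. If $n_a=\alpha Na$ and $n_b=\beta Nb$, the symmetry of $N$ forces $\alpha=\beta$. Hence $n_c=\alpha Nc$. ∎

## 3. Summands

Belts depend only on the normal fan. By (F1) and cancellation, $K=-K$ is therefore a summand of $P$ exactly when the normal fan of $P$ refines that of $K$ and every face $K^{n_t}$ is centrally symmetric. In that case $P=\delta K+K'$ for some $\delta>0$ and some polytope $K'$.

Fix a summand $K$, and put $U=\operatorname{span}K$ and $\Lambda=\Lambda(P)$. Call a facet vector $t$ *vertical* if $F_t$ is parallel to $U$. Let $W$ be the span of the vertical facet vectors. Since $P=\delta K+K'$ has positive width along $U$, (F4) gives $V=W\oplus U$. Write $x=x_W+x_U$, and identify $P/K$ with the projection $S\subset W$ of $P$.

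**Lemma 2.**

1. *There is a linear map $A:V\to U$ with kernel $W$ such that $K^{n_t}$ has centre $At/2$ for every $t$. Moreover, $At=0$ exactly when $t$ is vertical.*
2. *$K$ is a parallelohedron with lattice $A\Lambda$, and each of its facets has the form $K^{n_t}$. The lattice of $S$ is $\Gamma=\Lambda\cap W$.*
3. *Every summand of $P$ projects to a summand of $S$.*
4. *If $P$ is Voronoi, then so are $K$ and $S$.*

*Proof.* Choose the inner product with $W\perp U$.

(1) Define $At$ as twice the centre of $K^{n_t}$. The facet vectors of $P+K$ are the vectors $t+At$, and its triangles correspond to those of $P$. By (F2), $A$ extends linearly. The face $K^{n_t}$ has centre $0$ exactly when it equals $K$, that is, when $t$ is vertical.

The normal cone of a facet $F$ of $K$ is a union of normal cones of $P$. It therefore contains some $n_t\notin W$, and then $F=K^{n_t}$. The centres $z_F$ of the facets span $U$, because the divergence theorem gives
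$$\sum_F\operatorname{vol}(F)\,\nu_F\otimes z_F=\operatorname{vol}(K)\,\mathrm{Id}_U,$$
where $\nu_F\in U$ is the unit outer normal. Thus $A$ is onto and $\ker A=W$.

(2) The polytope $K+\varepsilon P$ tiles with the lattice $(A+\varepsilon)\Lambda$. Stretch $W$ by $1/\varepsilon$ and let $\varepsilon\to0$. The polytopes converge to $S\times K$, and the lattices converge to $\{(\lambda_W,A\lambda):\lambda\in\Lambda\}$. The limit is a lattice packing of density one, hence a tiling.

In particular, $\Lambda\cap W$ packs $S$. It contains $\Lambda(S)$, so it equals $\Lambda(S)$. The columns $W\times(K+v)$, $v\in A\Lambda$, therefore tile $V$, and $K$ tiles $U$ with $A\Lambda$. This lattice contains the facet vectors of $K$, so it is $\Lambda(K)$.

(3) Let $L$ be a summand of $P$. Then $K$ is a summand of $P+L$, so $S+L_W$ is a parallelohedron by (F4). Its normal fan and that of $S$ are both the restriction to $W$ of the normal fan of $P$.

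(4) Take $N$ as in (F3). It maps $W$ into $W$, so $N|_W$ satisfies (F3) for $S$. The map $x\mapsto(Nx)_U$ factors through $A$, and the induced map satisfies (F3) for $K$. ∎

## 4. Free directions

Let $\Gamma$ be a lattice in a Euclidean space $W$, with Voronoi cell $S$. Let $\Gamma=\bigoplus\Gamma_i$ be its orthogonal decomposition into irreducible lattices, and write $x_i$ for the component of $x$ in $W_i=\operatorname{span}\Gamma_i$.

For $\chi\in W$, let $Y(\chi)$ be the set of $y\in\chi+\Gamma$ for which
$$S_y=S\cap(S+y)$$
has nonempty interior. These polytopes tile $S$, and $S_y$ is symmetric about $y/2$. Put
$$g^\chi(x)=\tfrac12\left(\operatorname{dist}(x,\chi+\Gamma)^2-\operatorname{dist}(x,\Gamma)^2\right).$$
On $S_y$ we have $g^\chi(x)=-\langle y,x-y/2\rangle$. On $S$, the function $g^\chi$ is the minimum of these affine functions. It is thus concave on $S$, and its domains of linearity there are exactly the $S_y$.

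We have $g^\chi=\sum_i g_i^\chi$, where $g_i^\chi$ is the analogous function of $x_i$ for $\Gamma_i$ and $\chi_i$. Each $g_i^\chi$ is periodic with mean zero, and it vanishes identically if $\chi_i\in\Gamma_i$.

**Lemma 3.** *If $\Gamma$ is irreducible and $\chi\notin\Gamma$, then every period of $g^\chi$ lies in $\Gamma$.*

*Proof.* We first show that $Y=Y(\chi)$ spans $W$. Suppose that $e\ne0$ is orthogonal to $Y$, and let $y_0\neq0$ be a shortest vector of $\chi+\Gamma$. Let $t$ be a facet vector of $S$ with $\langle e,t\rangle\ne0$, and let $H$ be the hyperplane containing $F_t$.

Suppose a shifted tile $S+y$, $y\in\chi+\Gamma$, contains $t/2$ and has interior points on both sides of $H$. By convexity it has such points arbitrarily near $t/2$. Then $y$ and $y-t$ both lie in $Y$, contradicting $\langle e,t\rangle\neq 0$.

Hence some facet of the shifted tiling lies in $H$ and contains $t/2$. It separates tiles $S+y$ and $S+y+t$ with $y\perp t$. The point $y$ is at least as close to $t/2$ as $y_0$ and $y_0+t$ are. This gives
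$$|y|^2\le|y_0|^2-|\langle y_0,t\rangle|,$$
so $t\perp y_0$. All facet vectors therefore lie in $e^\perp\cup y_0^\perp$, contrary to (F5).

Now let $z$ be a period of $g^\chi$, reduced modulo $\Gamma$ so that $z\in S$. Fix $y\in Y$. At $y/2+z$ the function $g^\chi$ has value $0$, and near this point it has gradient $-y$. That gradient occurs only on $S_y+\Gamma$. So for some $\gamma\in\Gamma$, the vector $z'=z-\gamma$ satisfies
$$y/2+z'\in S_y,\qquad\langle y,z'\rangle=0 .$$
Thus $z'\pm y/2\in S$, and $z'\in S$.

The affine function $|x+\gamma|^2-|x|^2$ is nonnegative on $S$. It vanishes at $z'$, since both $z'$ and $z'+\gamma$ lie in $S$. It therefore vanishes at $z'\pm y/2$, which gives $\langle y,\gamma\rangle=0$. Hence $z\perp y$. Since $Y$ spans $W$, we get $z=0$. ∎

Let $\mathcal G(\chi)$ be the space of continuous $\Gamma$-periodic functions that, for each $y\in Y(\chi)$, are affine on $S_y$ and vanish at $y/2$. Every $g\in\mathcal G(\chi)$ satisfies
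$$g(\chi-x)=-g(x),\tag{1}$$
and so has mean zero.

Call a parallelohedron $R\subset W\times\mathbb R$ a *lift* of $S$ if it projects onto $S$, has the segment $0\times[-1,1]$ as a summand, and has its vertical facet vectors in $W\times0$. Lifts have the following layered structure (compare [Ma, §3]).

**(L)** *The upper facet vectors of a lift are $(y,h)$, $y\in Y(\chi)$, for some $\chi$ and some $h\ne0$. Its upper boundary is the graph over $S$ of $h/2+g$, where $g\in\mathcal G(\chi)$. The domains of linearity of $g$ on $S$ are exactly the $S_y$.*

Indeed, by Lemma 2 the upper facet vectors lie in one coset $(\chi,h)+\Gamma$, and $h\neq0$ because the facet vectors span. The facet $R\cap(R+(y,h))$ projects into $S_y$. The projections of the upper facets tile $S$, so they are exactly the $S_y$. The facet centres give $g(y/2)=0$. Opposite vertical facets differ by vectors of $\Gamma\times0$, so $g$ extends continuously and periodically.

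**Proposition 4.** *If $g\in\mathcal G(\chi)$ is concave on $S$, then $g=\sum_i c_ig_i^\chi$ with all $c_i\ge0$.*

*Proof.* We use induction on the number of domains of linearity of $g$ on $S$, for all $\chi$ simultaneously. If there is one domain, periodicity and (1) give $g=0$.

Otherwise take $h$ large and consider the convex polytope
$$R=\{(x,z):x\in S,\ -h/2-g(-x)\le z\le h/2+g(x)\}.$$
Its $\Gamma$-translates fill a layer between two graphs. By (1), the translates of this layer by multiples of $(\chi,h)$ tile space. Hence $R$ is a parallelohedron by (F1), although this tiling need not be face-to-face.

For large $h$ a vertical segment is a summand of $R$. The facet of $R$ over a facet $F_t$ of $S$ has centre $(t/2,0)$, because $g(t/2)=g(-t/2)$. So $R$ is a lift.

Apply (L) to $R$. It gives $\chi'$ such that $g$ differs by a constant from an element of $\mathcal G(\chi')$, and the domains of linearity of $g$ are exactly the $S_{y'}$, $y'\in Y(\chi')$. Comparing means shows that the constant is zero. Applying (1) to both $\chi$ and $\chi'$ shows that **$\chi-\chi'$ is a period of $g$**.

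Both $g$ and $g^{\chi'}$ bend strictly concavely across every wall between two of the $S_{y'}$. Let $c>0$ be the least ratio, over these walls, of the gradient jump of $g$ to that of $g^{\chi'}$. Then $g-cg^{\chi'}$ lies in $\mathcal G(\chi')$, is concave on $S$, and has fewer domains of linearity. By induction,
$$g=\sum_i c_ig_i^{\chi'},\qquad c_i\ge0 .$$

Averaging over the other variables shows that the $i$-th term has period $\chi_i-\chi_i'$. If that term is nonzero, Lemma 3 gives $\chi_i-\chi'_i\in\Gamma_i$, so $g_i^{\chi'}=g_i^\chi$. For the remaining terms take $c_i=0$. ∎

**Corollary 5.** *Every lift $R$ of $S$ is Voronoi. More precisely, there are $c_i>0$ such that the upper facet with vector $(y,h)$ has outer normal $(\sum_i c_iy_i,\,1)$.*

*Proof.* Apply Proposition 4 to the function in (L). If $\chi_i\notin\Gamma_i$, then $c_i>0$, since distinct $S_y$ are distinct domains of linearity. If $\chi_i\in\Gamma_i$, then $y_i=0$ for all $y\in Y(\chi)$, and we may take $c_i=1$. The linear map $N(x,z)=(\sum_i c_ix_i,\,z/h)$ now satisfies (F3). ∎

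**Proof of Theorem A.** Centre $I$ at the origin. It is a summand of $P+I$. By Section 3, in suitable coordinates $P+I$ is a lift of the Voronoi cell $P/I$. So $P+I$ is Voronoi by Corollary 5. By cancellation, $P$ is also a summand of $P+I$, so it is Voronoi by Lemma 2(4). ∎

## 5. Two properties of irreducible lattices

In this section, tiles and facet vectors are those of the Voronoi tiling of a Euclidean lattice $\Lambda\subset V$. We first extend (F5) from hyperplanes to subgroups.

**Lemma 6.** *Let $\Lambda$ be irreducible.*

1. *If $\alpha,\beta:\Lambda\to\mathbb R/\mathbb Z$ are nonzero homomorphisms, then some facet vector $t$ has $\alpha(t)\ne0$ and $\beta(t)\ne0$.*
2. *Let $\varphi$ be a homomorphism from $\Lambda$ to an abelian group. Let $c$ be an even function on the facet vectors outside $\ker\varphi$, taking equal values on any two such vectors in a common triangle. Then $c$ is constant.*

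*Proof.* (1) Suppose there is no such facet vector.

*Claim.* If the tiles at $\lambda$ and $\mu$ meet in a face $F$, then some tile containing $F$ has a centre $\nu$ with $\alpha(\nu)=\alpha(\mu)$ and $\beta(\nu)=\beta(\lambda)$.

We use downward induction on $\dim F$. Translate so that $\lambda=0$. If $\alpha(\mu)=0$ take $\nu=0$, and if $\beta(\mu)=0$ take $\nu=\mu$.

Otherwise join $0$ to $\mu$ by a chain of facet-adjacent tiles containing $F$. Let $z$ be the first centre in the chain with $(\alpha(z),\beta(z))\ne(0,0)$. Exactly one of these two values is nonzero, so $z\ne0,\mu$. The tiles at $z$ and $\mu$ meet in a face containing $F$ but with a different centre, so that face is larger.

If $\beta(z)=0$, induction applied to $(z,\mu)$ gives $\nu$. If $\alpha(z)=0$, induction applied to $(\mu,z)$ gives $\nu'$ with values $(0,\beta(\mu))$, and we take $\nu=\mu-\nu'$. This proves the claim. Note that $\nu\perp\mu-\nu$, since $\mu/2\in F$ is equidistant from $0$ and $\nu$.

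For small $\varepsilon>0$ consider the lattice
$$\Lambda_\varepsilon=\{(\lambda,\varepsilon a,\varepsilon b):\lambda\in\Lambda,\ a\equiv\alpha(\lambda),\ b\equiv\beta(\lambda)\ (\mathrm{mod}\ 1)\}\subset V\oplus\mathbb R^2 .$$
Let $p=(\mu,\varepsilon a,\varepsilon b)$ be one of its facet vectors. Since $p/2$ lies in its Voronoi cell,
$$0\le|\mu/2|^2-\operatorname{dist}(\mu/2,\Lambda)^2\le\varepsilon^2/2 .$$
The middle expression tends to infinity with $\mu\in\Lambda$, so its positive values are bounded away from zero. For small $\varepsilon$ it must vanish, and the tiles at $0$ and $\mu$ meet.

The claim now writes $p$ as an orthogonal sum of vectors of $\Lambda_\varepsilon$:
$$p=(\nu,\varepsilon a,0)+(\mu-\nu,0,\varepsilon b).$$
A facet vector is never a sum of two nonzero orthogonal lattice vectors. So $a=0$ or $b=0$. By (F5), $\Lambda_\varepsilon$ is an orthogonal sum $M_1\oplus M_2$ of nonzero lattices.

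The vectors $e_1=(0,\varepsilon,0)$ and $e_2=(0,0,\varepsilon)$ are shortest vectors, so each lies in $M_1$ or $M_2$. The projections of $M_1$ and $M_2$ to $V$ are therefore orthogonal, and their sum is $\Lambda$. One of them is zero, so the corresponding $M_j$ is generated by one or both of $e_1,e_2$. Thus $\mathbb Ze_1$ or $\mathbb Ze_2$ is an orthogonal summand of $\Lambda_\varepsilon$. This means $\alpha=0$ or $\beta=0$, a contradiction.

(2) Let $c_0$ be a value of $c$. Put $\varphi_1(t)=\varphi(t)$ if $c(t)=c_0$, and $\varphi_1(t)=0$ on all other facet vectors. On each triangle, $\varphi_1$ either agrees with $\varphi$ or vanishes. By (F2) it extends to a homomorphism.

If $c$ is not constant, then $\varphi_1$ and $\varphi-\varphi_1$ are both nonzero, while every facet vector is killed by one of them. Composing them with suitable characters contradicts (1). ∎

**Proposition 7.** *Every irreducible Voronoi cell of dimension at most six is tight. Every 3-irreducible parallelohedron of dimension at least three is tight.*

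*Proof.* Let $\omega(x,y)=\langle Jx,y\rangle$ be an alternating form vanishing on the plane of every triangle. We must show that $J=0$.

In the 3-irreducible case the parallelohedron is Voronoi by [Or], and every dual parallelogram is the base of a dual pyramid. By Stokes' formula, $\omega$ vanishes on the parallelograms as well. The dual 2-cells carry the second homology of the torus $V/\Lambda$, so $\omega=0$.

Now let $\Lambda$ be irreducible of rank at most six. For a face $G$ of the tiling, let $\Omega_G\subset\operatorname{aff}G$ be the union of the translates of $G$ by lattice vectors parallel to $G$. Call a facet $G'$ of $G$ *exterior* if it lies in the boundary of $\Omega_G$ relative to $\operatorname{aff}G$. That boundary is a union of translates of exterior facets.

If $\Omega_G$ is invariant under translation along a line $\mathbb Ru$, then so is $\Omega_{G'}$ for every exterior facet $G'$. To see this, take the part of the boundary with the same outer normal as $G'$. It is invariant, and it consists of the translates of $G'$, because $G$ has only one facet with that outer normal. Hence $u$ is parallel to $G'$, and intersecting with $\operatorname{aff}G'$ gives the assertion.

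The exterior facets of $F_t$ are its ridges lying in 6-belts. Such a ridge is the orthogonal complement in direction of a triangle containing $t$, so it is parallel to $Jt$. Hence $\Omega_{F_t}$ is invariant along $Jt$.

For the ridge $G$ of a triangle $(a,b,c)$, it follows that $\Omega_G$ is invariant along $Ja$, $Jb$ and $Jc$. Pass repeatedly to exterior facets until reaching a face $G^*$ that has none. Then $\Omega_{G^*}$ is a whole affine subspace $p+E$, with $p\in E^\perp$ and $Ja,Jb,Jc\in E$.

We claim that $E=0$ or $\dim E^\perp\ge5$. Let $X$ be the set of centres of the tiles containing $G^*$. Translate so that $0\in X$. Then $X$ spans $E^\perp$. The lattice $\Lambda\cap E$ spans $E$, so the projection $\Lambda'$ of $\Lambda$ to $E^\perp$ is a lattice.

Write $y\in\Lambda$ as $y'+y''$ with $y'\in E^\perp$ and $y''\in E$. The point $p+y''$ lies in $G^*+\lambda$ for some $\lambda\in\Lambda\cap E$, and so is at least as close to $\lambda$ as to $y$. Thus
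$$|y'-p|^2\ge|p|^2+|y''-\lambda|^2 .$$
So the sphere in $E^\perp$ with centre $p$ and radius $|p|$ encloses no point of $\Lambda'$. If $y'$ lies on it, then $y''=\lambda$, whence $y'\in\Lambda$ and $y'\in X$. Therefore $X$ is the vertex set of a full-dimensional Delaunay cell of $\Lambda'$.

In dimension at most four, all Delaunay simplices are unimodular (Voronoi [Vo]; see [SSV]). A generic small perturbation of the metric triangulates any Delaunay cell by such simplices. So if $\dim E^\perp\le4$, then $X$ generates $\Lambda'$, and $\Lambda=\Lambda'\oplus(\Lambda\cap E)$. Irreducibility then gives $E=0$. This proves the claim.

It follows that $\dim E\le1$, so $Ja,Jb,Jc$ are collinear for every triangle. Lemma 6(2), with $\varphi=J$ and $c(t)=\mathbb RJt$, gives $\operatorname{rank}J\le1$. A skew-symmetric map has even rank, so $J=0$. ∎

## 6. Proof of Theorem B

By Proposition 7 we may assume that $K$ is a direct sum of tight Voronoi cells. If $K=K_1\oplus K_2$, then both $K_j$ are summands of $P$. By Lemma 2(3), $P/K_1$ has a copy of $K_2$ as a summand, with quotient $P/K$. By induction on the number of factors, we may therefore assume that **$K$ is tight**. It is then irreducible, since each triangle of a direct sum lies in one factor.

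Use the notation of Section 3. Choose the inner product so that $W\perp U$, $S$ is the Voronoi cell of $\Gamma$, and $K$ is the Voronoi cell of $A\Lambda$. Decompose $\Gamma=\bigoplus\Gamma_i$ as in Section 4. By Lemma 2, the formulas
$$B(Ax)=x_U,\qquad\chi_i(A\lambda)=\lambda_i+\Gamma_i$$
define a linear map $B=(A|_U)^{-1}$ and homomorphisms $\chi_i:A\Lambda\to W_i/\Gamma_i$.

**Step 1: projections.** Let $F$ be a facet or a ridge of $K$, and let $U_F$ be its direction space. Let $L$ be the orthogonal complement of $U_F$ in $U$.

The projection $K_L$ of $K$ to $L$ is a segment or a belt polygon. The fibres of $K$ over its vertices have dimension $\dim U_F$. By convexity, so do all fibres. Hence $K$, and with it $P=\delta K+K'$, has positive width along $U_F$.

By (F4), the orthogonal projection $P_L$ of $P$ to $W\oplus L$ is a parallelohedron. Its facets are the images of the $F_t$ with $n_t\in W\oplus L$.

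**Step 2: facets of $K$.** Let $v$ be a facet vector of $K$ and take $L=\mathbb Rv$. Then $P_L$ is a lift of $S$, and its upper facets come from the facet vectors $t$ with $At=v$. By Corollary 5, $P_L$ is Voronoi, and these facets have outer normals
$$n_t=\sum_i c_i(v)\,t_i+v,\qquad c_i(v)>0 .\tag{2}$$
If $\chi_i(v)=0$, then $t_i=0$ and $c_i(v)$ plays no role. Otherwise $t_i\ne0$ and $c_i(v)$ is uniquely determined. Central symmetry gives $c_i(-v)=c_i(v)$.

**Step 3: triangles of $K$.** Let $v_1+v_2+v_3=0$ be a triangle of $K$, and let $L$ be its plane. The hexagon $K_L$ is a sum of three segments, one of which is orthogonal to $v_1$. This segment is a summand of $P_L$, and the quotient is $P_{\mathbb Rv_1}$. By Step 2 and Theorem A, $P_L$ is Voronoi.

Let $M$ be a symmetric positive definite map satisfying (F3) for $P_L$. Every facet vector of $S$ is an eigenvector of $M$. So $M$ preserves $W$ and $L$. Its eigenspaces split each $\Gamma_i$ orthogonally, so $M$ is a scalar $m_i$ on $W_i$.

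Take a facet vector $t$ with $At=v_j$. The corresponding facet vector of $P_L$ is $t_W+\pi_LBv_j$, where $\pi_L$ is the orthogonal projection to $L$. Comparison with (2) gives $\kappa_j>0$ such that
$$M\pi_LBv_j=\kappa_jv_j,\qquad m_it_i=\kappa_jc_i(v_j)\,t_i .$$
Summing the first equation over $j$ gives $\sum_j\kappa_jv_j=0$, so the $\kappa_j$ are equal. Rescale $M$ to make them $1$. Then $\pi_LB|_L=M^{-1}|_L$ is symmetric, and we obtain
$$\langle Bv_1,v_2\rangle=\langle v_1,Bv_2\rangle,\qquad c_i(v_j)=m_i\quad\text{whenever }\chi_i(v_j)\ne0 .\tag{3}$$

**Step 4: a global symmetric map.** Since $K$ is tight, the first part of (3) shows that $B$ is symmetric. Hence so is $A$. By the second part and Lemma 6(2), $c_i(v)$ has a single value $c_i$ on the facet vectors with $\chi_i(v)\ne0$. If $\chi_i=0$, put $c_i=1$. Define the symmetric map
$$Nx=\sum_i c_ix_i+Ax .$$
Then $Nt$ is an outer normal to $F_t$ when $t$ is vertical. By (2), the same holds when $K^{n_t}$ is a facet of $K$.

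**Step 5: the remaining facets.** Let $F=K^{n_t}$ have codimension $k\ge2$ in $K$. We show by induction on $k$ that $Nt$ is an outer normal to $F_t$.

Let $C\subset V$ be the normal cone of $K$ at $F$. It contains $W$, has dimension $\dim W+k$, and has $n_t$ in its relative interior. It is subdivided by normal cones of $P$. Choose one of these that contains $n_t$ and has dimension $\dim C$.

In this pointed cone, $n_t$ and the extreme rays adjacent to it span the same space as $C$. Since $k\ge2$, one adjacent ray $n_a$ satisfies
$$(n_a)_U\notin\mathbb R\,(n_t)_U .\tag{4}$$
In particular, $a$ is not vertical. The facets $F_t$ and $F_a$ share a ridge $G$, and the corresponding ridge of $P+K$ is $G+F$.

Suppose $G$ lies in a 4-belt. Then $G$ has centre $(t+a)/2$, and $G+F$ has centre $(t+a+At+Aa)/2$. Since $F$ has centre $At/2$, this gives $Aa=0$, a contradiction.

So $G$ lies in a 6-belt. The other neighbour of $F_t$ in this belt is $F_b$, where $b=t-a$, and after rescaling $n_t=n_a+n_b$. By (4), $b$ is not vertical.

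The cone generated by $n_t$ and $n_b$ belongs to the normal fan of $P$ and lies in the span of $C$. Its points near $n_t$ lie in the relative interior of $C$, so the whole cone lies in $C$. Thus $K^{n_a}$ and $K^{n_b}$ are proper faces of $K$ containing $F$.

If $K^{n_a}=F$, then $Aa=At$ and $Ab=0$, a contradiction. Likewise $K^{n_b}\ne F$. Both faces therefore have codimension less than $k$. By induction, $Na$ and $Nb$ are outer normals to $F_a$ and $F_b$. Lemma 1, applied to the triangle $(a,b,-t)$, completes the induction.

Hence $N$ satisfies (F3), and $P$ is Voronoi. ∎

## 7. Proofs of the corollaries

**Corollary C.** (1) Use induction on $\dim P$. If $P$ has no nonzero summand of dimension at most five, the hypothesis gives $\dim P\le5$, and [De, Ga] apply. Otherwise let $K$ be such a summand. It is Voronoi by [De, Ga]. By Lemma 2(3), $P/K$ inherits the hypothesis, so it is Voronoi by induction. Apply Theorem B.

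(2) The summand is Voronoi by [Or] and tight by Proposition 7. The quotient is Voronoi by [De, Ga]. Apply Theorem B. ∎

**Corollary D.** The cases of a free direction and of a lower-dimensional summand follow from Theorems A and B together with [De, Ga].

Suppose a face $G$ has an affine 4-cube as its dual cell. Then $\dim G=2$ by [Or, §6]. The dual cell of an edge of $G$ contains the cube and at least one more vertex. Vertices of a dual cell are distinct modulo $2\Lambda$. So the cube fills a coset of a four-dimensional subspace of $\Lambda/2\Lambda$, and the extra vertex lies outside this coset. The pairwise sums of the vertices therefore cover a hyperplane of $\Lambda/2\Lambda$. An edge with this property is a free direction [Ga, §3].

Finally, suppose there is a six-dimensional counterexample, and choose one, $P$, with the fewest vertices. Suppose it has a summand $K$ that is not a multiple of $P$. Let $\delta$ be the largest number for which the difference of support functions $h_P-\delta h_K$ is convex.

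This difference is the support function of a nonzero polytope $K'$, which is a summand of $P$ by cancellation. By maximality of $\delta$, it is linear across some wall of the normal fan of $P$. So $K'$ has fewer vertices than $P$.

Thus $K'$ is Voronoi, by minimality if $\dim K'=6$ and by [De, Ga] otherwise. The quotient $P/K'$ has dimension at most five, so it is Voronoi too. Theorem B now shows that $P$ is Voronoi, a contradiction. Hence $P$ is rigid. ∎

The same argument applies in the least dimension $d$, if there is one, in which Voronoi's conjecture fails. By Theorem A, no counterexample of dimension $d$ has a free direction. If all irreducible Voronoi cells of dimension at most $d$ are tight, then some counterexample of dimension $d$ is rigid.
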